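\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}
\usepackage{tikz-cd}
\tikzset{ext/.style={circle,draw,inner sep=1pt},int/.style={circle,draw,fill,inner sep=1pt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\stG}{{}^*\mathsf{Graphs}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\nt}{\mathrm{nt}}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}
\title{A short proof that graphs model configuration spaces of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campos and Willwacher showed that configuration space integrals give a quasi-isomorphism from a complex of decorated graphs to the forms on the compactified configuration spaces of a closed oriented manifold. For a parallelized manifold this map respects the action of the little disks operad.

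We give a short proof of their theorem. The computation of cohomology is reduced to one explicit homotopy on graphs and the Thom isomorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a manifold $M$ and a finite set $U$, consider the configuration space
\[
\Conf_U(M)=\{x\colon U\to M \mid x \text{ is injective}\}.
\]
The classical tools for computing its cohomology are the spectral sequences of Cohen--Taylor \cite{CT} and Bendersky--Gitler \cite{BG}. Its real homotopy type was described by Kontsevich \cite{K2} for $M=\R^D$, with details supplied by Lambrechts and Voli\'c \cite{LV}, and by Campos and Willwacher \cite{CW} for closed oriented $M$. In both cases the model is an algebra of graphs, which is mapped to differential forms by fiber integrals.

The construction of this map is a standard application of Stokes' formula. The substance of the theorem is that the map is a quasi-isomorphism. In \cite[Section 5]{CW} this is shown by comparison with the Bendersky--Gitler complex, through a result of F\'elix and Thomas \cite{FT}, a cobar construction for operadic comodules, and four successive filtrations. Idrissi \cite{I} treats simply connected manifolds by way of the Lambrechts--Stanley model \cite{LS}. Willwacher \cite{W2} obtains rational graph models in the parallelized case by obstruction theory, without the integrals.

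The arguments closest to ours are those of Campos, Idrissi, Lambrechts and Willwacher for manifolds with boundary \cite[Section 6.3 and Proposition 7.6]{CILW}; see also \cite[Proposition 4.9]{CIW} for surfaces. They proceed by induction on the number of points. The induction step compares the fiber of a forgetful map with a homotopy cofiber of graph algebras, whose cohomology is then computed by means of a filtration.

We keep the induction, but replace the induction step by an explicit formula and the Thom isomorphism. No spectral sequence of graphs and no theorem on models of fibrations is needed, and nothing has to be known in advance about the cohomology of configuration spaces.

\subsection*{Outline and statement of the main result}
As in \cite{CW}, let $M$ be a closed connected oriented smooth manifold of dimension $D\geq 2$, and let $\FM_M(U)$ be the Fulton--MacPherson--Axelrod--Singer compactification of $\Conf_U(M)$.

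The algebra $\stG_M(U)$ is spanned by graphs with external vertices labeled by $U$, any number of unlabeled internal vertices, and decorations in the reduced cohomology of $M$. The differential contracts and cuts edges. When it cuts off a component without external vertices, that component is replaced by a number, the value of the partition function $Z_M$. Tadpoles, i.e., edges from a vertex to itself, are allowed only when $M$ is parallelized. The version without tadpoles is denoted by $\stG_M^{\nt}$. The map $\omega$ sends each edge to a fixed form, the propagator, and integrates over the positions of the internal vertices.

\begin{thm}[{\cite[Theorem 1]{CW}}]\label{thm:main}
For every choice of propagator, the map
\[
\omega\colon \stG_M^{\nt}\to\Omega_{PA}(\FM_M)
\]
is a quasi-isomorphism of dg Hopf collections. If $M$ is parallelized, then so is $\omega\colon\stG_M\to\Omega_{PA}(\FM_M)$, and this map intertwines the coaction of the Kontsevich cooperad $\stG_D$ with the right action of the operad $\FM_D$.
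\end{thm}

Here is the argument. Add a vertex $0$ to $U$. Let $L$ be the span of the graphs in which $0$ carries either nothing, or a single decoration, or a single edge to another external vertex. Consider the operation
\[
h\colon\quad
\begin{tikzpicture}[baseline=2ex]
\node[ext] (a) at (0,0) {$\scriptstyle 0$};
\draw (a)--(-.4,.6) (a)--(0,.7) (a)--(.4,.6);
\end{tikzpicture}
\quad\longmapsto\quad\pm\;
\begin{tikzpicture}[baseline=2ex]
\node[ext] (a) at (0,-.1) {$\scriptstyle 0$};
\node[int] (b) at (0,.45) {};
\draw (a)--(b) (b)--(-.4,.9) (b)--(0,1) (b)--(.4,.9);
\end{tikzpicture}\ .
\]
For the full differential $d$, the map $\mathrm{id}+dh+hd$ takes values in $L$. Hence every cohomology class of graphs comes from $L$. On the other hand, the induction hypothesis and the Thom isomorphism show that $\omega|_L$ is a quasi-isomorphism. Together, these two facts imply that $\omega$ is one as well.

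\subsection*{Plan of the paper}
The argument just sketched is carried out in Section \ref{sec:cohomology}. A reader who knows the definition of $\omega$ needs only formula \eqref{eq:formalstokes} before reading that section.

The other sections are there so that no statement of \cite{CW} has to be assumed. Sections \ref{sec:FM} and \ref{sec:graphs} construct the propagator, the graph complex and the map $\omega$, in the parallelized and the general case at once. Section \ref{sec:comodule} checks the compatibility with the coaction. Two semi-algebraic lemmas are proved in the appendices. These parts follow the methods of \cite{K3,K2,BC,HLTV,LV,CW}.

\subsection*{Notations and conventions}
We work over $\R$, with differentials of degree $+1$ and the Koszul sign rule. We abbreviate ``differential graded commutative algebra'' to dgca. A dg Hopf collection is a functor from finite sets and bijections to dgcas. For $S\subset V$, the set $V/S$ is obtained from $V$ by replacing $S$ with one new element. Fibers of bundles are oriented before the base, so some signs differ from those in the references.

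The cone of a chain map $f\colon A\to B$ is $A\oplus B[-1]$, with $d(\beta,\alpha)=(d\beta,f\beta-d\alpha)$.

\section{Compactified configuration spaces}\label{sec:FM}

\subsection{Semi-algebraic forms}
We realize $M$ as a smooth semi-algebraic submanifold of a Euclidean space, by the Nash--Tognoli theorem \cite[Chapter 14]{BCR}. All sets, maps and frames below are semi-algebraic, and all frames are positively oriented.

We use the following results of Hardt, Lambrechts, Turchin and Voli\'c.
\begin{itemize}
\item Semi-algebraic chains compute singular homology. They are currents, so they are unchanged by subdivision and by removing subsets of smaller dimension. The dual complex $C^\bullet(X)$ contains the dgca $\Omega_{PA}(X)$, which contains the \emph{minimal} forms $\sum f_0\,df_1\cdots df_k$. For compact $X$ the inclusion $\Omega_{PA}(X)\subset C^\bullet(X)$ is a quasi-isomorphism, and $\Omega_{PA}(X)$ is naturally quasi-isomorphic to Sullivan's dgca of $X$ \cite[Sections 3, 5 and 7, Theorem 6.1]{HLTV}.

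\item An \emph{SA bundle} $p\colon E\to B$ is a semi-algebraically locally trivial bundle. For us its fibers are compact manifolds, possibly with boundary, and are coherently oriented. Pullbacks, composites and the fiberwise boundary $\partial E$ are again SA bundles. The fiber integral is the cochain given by $\langle\int_{E/B}\alpha,c\rangle=\langle\alpha,p^{-1}c\rangle$. For minimal $\alpha$ it is a PA form. It is compatible with pullbacks, composites and fiber products of bundles, and for fibers of dimension $k$ it satisfies Stokes' formula \cite[Section 8]{HLTV}:
\begin{equation}\label{eq:stokes}
(-1)^k\,d\int_{E/B}\alpha=\int_{E/B}d\alpha-\int_{\partial E/B}\alpha .
\end{equation}
\end{itemize}

Following \cite{CW}, let $\Omega(X)\subset\Omega_{PA}(X)$ be the space of \emph{trivial} forms. It is spanned by the integrals $\int_K\mu$, where $K$ is a compact oriented manifold and $\mu$ is a minimal form on $K\times X$. By \eqref{eq:stokes} and the identities
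\[
\Big(\int_K\mu\Big)\Big(\int_{K'}\mu'\Big)=\pm\int_{K\times K'}\mu\mu',
\qquad
\int_{E/B}\int_K\mu=\int_{(K\times E)/B}\mu,
\]
trivial forms constitute a sub-dgca, natural in $X$, to which the above rules of integration extend. In particular, they satisfy the projection formula $\int_{E/B}\alpha\,p^*\beta=(\int_{E/B}\alpha)\beta$. The following lemma is proved in Appendix \ref{app:forms}.

\begin{lemma}\label{lem:forms}
Let $B$ be compact.
\begin{enumerate}[(a)]
\item Integration along an SA bundle over $B$ preserves trivial forms.
\item The inclusion $\Omega(B)\subset\Omega_{PA}(B)$ is a quasi-isomorphism. Trivial forms on closed subsets of $B$ extend to $B$.
\item Let $B$ be a manifold, $g\colon E\to E'$ a map of SA bundles over $B$, and $\alpha\in\Omega(E')$. Suppose that over each interior point of $B$ the map $g$ is an orientation preserving bijection of fibers, up to subsets of smaller dimension. Then $\int_{E/B}g^*\alpha=\int_{E'/B}\alpha$. If instead $E'$ has smaller fiber dimension than $E$, then $\int_{E/B}g^*\alpha=0$.
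\end{enumerate}
\end{lemma}

For a map $g\colon X\to Y$ of compact sets, we write $H^\bullet(g)$ for the cohomology of the cone of $g^*\colon\Omega(Y)\to\Omega(X)$. By (b) it agrees, as an $H^\bullet(Y)$-module, with the singular cohomology of the mapping cylinder of $g$ relative to $X$.

\subsection{Faces and forgetful maps}
We recall the compactifications from \cite{AS,Si}. The space $\FM_M(V)$ is a compact manifold with corners whose interior is $\Conf_V(M)$. Its strata are indexed by nested families of subsets of $V$ with at least two elements, the clusters of colliding points. The codimension of a stratum is its number of clusters.

Similarly, $\FM_D(S)$ compactifies $\Conf_S(\R^D)$ modulo translations and positive scalings. It has dimension $D(|S|-1)-1$ for $|S|\geq2$ and is a point otherwise. Applying this construction to the tangent spaces of $M$ gives a bundle $Q_S\to M$ with fiber $\FM_D(S)$.

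The closed faces of codimension one of $\FM_M(V)$ are
\[
\partial_S=\FM_M(V/S)\times_M Q_S,\qquad S\subset V,\quad |S|\geq 2 .
\]
On $\partial_S$, the map that remembers only the points $u$ and $v$ factors through $Q_S$ if $u,v\in S$, and through $\FM_M(V/S)$ otherwise. A parallelization identifies $Q_S$ with $M\times\FM_D(S)$. The inclusions of the faces then define the right action of $\FM_D$ on $\FM_M$.

The forgetful maps of $\FM_D$ are SA bundles \cite[Sections 5.3 and 5.9]{LV}, hence so are those between the spaces $Q_S$. The same proof gives the following lemma; we include it in Appendix \ref{app:bundles}.

\begin{lemma}\label{lem:bundle}
The forgetful maps $\FM_M(U\sqcup I)\to\FM_M(U)$ are SA bundles.
\end{lemma}

We write $\int_v$ for integration along the map that forgets the point $v$, with fibers oriented by $M$.

\subsection{The diagonal class and the propagator}
Put $H=H^\bullet(M)$, and fix a linear choice of representatives $H\to\Omega(M)$. For $a\in H$, let $a_v$ be the pullback of its representative along the position of the point $v$. The diagonal class $\Delta\in H\otimes H$ is determined by
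\[
\int_2\Delta_{12}\,a_2=a_1\qquad\text{for all }a\in H .
\]
It is Poincar\'e dual to the diagonal of $M\times M$, and $\Delta_{21}=(-1)^D\Delta_{12}$.

Let $\pi\colon Q=\partial\FM_M(2)\to M$ be the tangent sphere bundle. We orient it as the fiberwise boundary of the map that forgets the point $2$. If $\phi\in\Omega^{D-1}(\FM_M(2))$ is any primitive of $\Delta_{12}$, then $\int_2\phi=0$ for degree reasons, and \eqref{eq:stokes} gives
\begin{equation}\label{eq:residue}
\int_{Q/M}\phi=\int_2\Delta_{12}=1 .
\end{equation}
Let $\psi$ be the rotation invariant volume form on $S^{D-1}=\FM_D(2)$ with integral $1$ for the corresponding orientation.

\begin{defi}\label{def:propagator}
A \emph{propagator} is a form $\phi=\phi_{12}\in\Omega^{D-1}(\FM_M(2))$ such that:
\begin{enumerate}[(i)]
\item $d\phi_{12}=\Delta_{12}$ and $\phi_{21}=(-1)^D\phi_{12}$.
\item If $M$ is parallelized, then $\phi|_Q=\psi+\pi^*\eta$ for some $\eta\in\Omega(M)$. If $D=2$ and no parallelization is given, then such a formula holds locally on $M$, in suitable local frames.
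\end{enumerate}
\end{defi}

The propagators constructed in \cite{CW} are of this kind. They satisfy a further normalization, which we do not need.

\begin{prop}
Propagators exist.
\end{prop}

\begin{proof}
The class $\Delta$ vanishes on the complement of the diagonal, so $\Delta_{12}=d\phi'$ for some $\phi'\in\Omega(\FM_M(2))$. It suffices to arrange (ii), since replacing $\phi'$ by $\frac12(\phi'_{12}+(-1)^D\phi'_{21})$ preserves (ii) and gives (i).

In the two cases of (ii) there is a form $\tilde\psi$ on $Q$ of the required shape whose differential is pulled back from $M$. If $M$ is parallelized, take $\tilde\psi=\psi$. If $D=2$, glue the forms $\psi$ of local orthonormal frames by a partition of unity; any two of them differ by a form on the base.

The form $\beta=\phi'|_Q-\tilde\psi$ then satisfies $d\beta=\pi^*\epsilon$ for some $\epsilon$, which is closed because $\pi^*$ is injective. Thus $(\epsilon,\beta)$ defines a class in $H^D(\pi)$. By the Thom isomorphism this group is one-dimensional, and a class in it is detected by integrating the second component over a fiber. Our class vanishes by \eqref{eq:residue}. Hence $\beta=\pi^*\eta-d\alpha$ for some $\eta$ and $\alpha$. Extend $\alpha$ to $\FM_M(2)$ and replace $\phi'$ by $\phi'+d\alpha$.
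\end{proof}

From now on we fix an arbitrary propagator and denote its pullbacks to $\FM_M(V)$ by $\phi_{uv}$. In the parallelized case, (i) implies that $d\eta=\Delta_{11}$, and that $\eta=0$ for odd $D$.

\section{The graph complex and its map to forms}\label{sec:graphs}

\subsection{Graphs}
For a finite set $V$, let $\sA(V)$ be the free graded commutative algebra on the following generators:
\begin{itemize}
\item decorations $a_v$, for $v\in V$, depending linearly on $a\in H^{>0}$;
\item edges $s_{uv}=(-1)^Ds_{vu}$ of degree $D-1$, for $u,v\in V$.
\end{itemize}
We put $1_v=1$, $da_v=0$ and $ds_{uv}=\Delta_{uv}$. Monomials are decorated graphs with vertex set $V$. There are two versions of this algebra, which we treat simultaneously. In the first we require $u\neq v$. In the second, used only for parallelized $M$, we also allow the tadpoles $s_{vv}$.

For $u\neq v$, write $\gamma\in\sA(V)$ as $\gamma=\sum_m s_{uv}^m\gamma_m$, with $s_{uv}$ absent from each $\gamma_m$. We define
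\[
r_{uv}\gamma=\gamma_1|_{v=u}\in\sA(V\setminus v).
\]
This is the contraction of an edge between $u$ and $v$. Nothing is lost by ignoring $m\geq2$: multiple edges vanish for even $D$, and tadpoles vanish for odd $D$.

Next we add internal vertices. Let $\sT(U)$ be spanned by the formal expressions
\[
\int_I\gamma=\int_{v_1}\cdots\int_{v_k}\gamma,\qquad I=\{v_1,\dots,v_k\},\quad\gamma\in\sA(U\sqcup I),
\]
linear in $\gamma$. Here the symbols $\int_v$ have degree $-D$ and graded commute, and the internal vertices $v_j$ may be renamed. The product glues graphs along $U$:
\[
\Big(\int_I\gamma\Big)\Big(\int_J\gamma'\Big)=(-1)^{D|J|\deg\gamma}\int_I\int_J\gamma\gamma' .
\]
The differential cuts or contracts one edge:
\begin{equation}\label{eq:d}
(-1)^{D|I|}\,d\int_I\gamma=\int_I d\gamma-\sum_{\{u,v\}}\int_{I\setminus v}r_{uv}\gamma .
\end{equation}
The sum runs over the two-element subsets of $U\sqcup I$ that meet $I$. We name their elements so that $v\in I$, and fix the sign by $\int_I=\int_{I\setminus v}\int_v$. If both elements are internal, the two namings give the same term, since $s_{uv}$ and $\int_u\int_v$ have the same symmetry.

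The map $d$ is a derivation, because each edge of a product belongs to one factor. It squares to zero, because the two orders in which two edges can be removed contribute with opposite signs. The dgcas $\sT(U)$ are natural for injections of finite sets, which add isolated vertices. They are the result of the twisting construction \cite[Appendix I]{W1}, and are denoted ${}^*\mathrm{Tw}\,\mathsf{Gra}_M$ in \cite{CW}.

We have two kinds of maps $\sT(U\sqcup v)\to\sT(U)$. The map $\int_v$ declares $v$ to be internal. For $u\in U$, the map $r_{uv}$ is given by $r_{uv}\int_I\gamma=\int_Ir_{uv}\gamma$. When $v$ becomes internal, the only new terms in \eqref{eq:d} come from the pairs $\{u,v\}$ with $u\in U$. Therefore
\begin{equation}\label{eq:formalstokes}
(-1)^D\,d\int_v\Gamma=\int_v d\Gamma-\sum_{u\in U}r_{uv}\Gamma,\qquad\Gamma\in\sT(U\sqcup v).
\end{equation}

\subsection{Configuration space integrals}
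Define a dgca map $f\colon\sA(V)\to\Omega(\FM_M(V))$ by $a_v\mapsto a_v$, by $s_{uv}\mapsto\phi_{uv}$ for $u\neq v$, and by $s_{vv}\mapsto\eta_v$ if tadpoles are allowed. Reading the formal integrals as fiber integrals, we obtain
\[
\omega\colon\sT(U)\to\Omega(\FM_M(U)),\qquad \omega\Big(\int_I\gamma\Big)=\int_If(\gamma).
\]
This is well defined, since transposing two points changes the orientation by $(-1)^D$. To see that $\omega$ is a chain map we use Kontsevich's vanishing arguments \cite{K3,K1}.

\begin{lemma}\label{lem:vanishing}
Let $\gamma$ be a graph without decorations or tadpoles on a set $S$ of $l\geq2$ vertices. Then $\int_{Q_S/M}f(\gamma)=0$, unless $l=2$ and $\gamma$ is a single edge.
\end{lemma}

\begin{proof}
Suppose first that $D\geq3$ and all valences are at least $3$. Then the integral is a form on $M$ of degree at least
\[
\tfrac32\,l(D-1)-D(l-1)+1=\tfrac12\,l(D-3)+D+1>D,
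\]
so it vanishes.

Let $l=2$. If there is no edge, the integral vanishes for degree reasons. Multiple edges occur only for odd $D$, and by the previous paragraph we need only consider a double edge. In that case the antipodal map preserves the integrand and reverses the orientation of the fibers.

Let $l\geq3$ and $D=2$. Kontsevich's lemma \cite[Section 6.6]{K1} states that every product of $2l-3$ of the forms $\psi_{uv}$ has integral zero over $\FM_2(l)$. Locally on $M$ we have $\phi_{uv}=\psi_{uv}+\eta$, and the claim follows by expanding the product.

There remains the case $l\geq3$, $D\geq3$, with a vertex $v$ of valence at most $2$. Suppose that all edges at $v$, if any, lead to a single vertex $a$. Then the integrand is pulled back from $Q_{S\setminus v}\times_MQ_{\{a,v\}}$. This bundle has fiber dimension one less than $Q_S$, and Lemma \ref{lem:forms}(c) applies.

Otherwise $v$ has exactly two edges, leading to distinct vertices $a$ and $b$. Apply Lemma \ref{lem:forms}(c) to the map $Q_S\to Q_{S\setminus v}\times_{Q_{\{a,b\}}}Q_{\{a,b,v\}}$ and integrate over $v$ first. It then suffices to show that
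\[
\int_{Q_{\{a,b,v\}}/Q_{\{a,b\}}}\phi_{av}\phi_{vb}=0 .
\]
Multiplying by $-1$ in the tangent spaces and exchanging the labels $a$ and $b$ defines an involution of this bundle, namely $x_v\mapsto x_a+x_b-x_v$. It multiplies the orientation of the fibers by $(-1)^D$. It exchanges $\phi_{av}$ and $\phi_{vb}$, and so multiplies the integrand by $(-1)^{D-1}$. Hence the integral equals its negative.
\end{proof}

\begin{prop}\label{prop:omega}
The maps $\omega\colon\sT(U)\to\Omega(\FM_M(U))$ are dgca maps, natural for injections of finite sets.
\end{prop}

\begin{proof}
For $U\subset U'$, naturality is Lemma \ref{lem:forms}(c) applied to
\[
\FM_M(U'\sqcup I)\to\FM_M(U')\times_{\FM_M(U)}\FM_M(U\sqcup I).
\]
For multiplicativity, consider $\int_I\int_Jf(\gamma)f(\gamma')$. By the projection formula, $f(\gamma)$ can be taken out of the inner integral. By naturality, the inner integral is then pulled back from $\FM_M(U)$, so it can be taken out of the outer one.

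For the differential, apply \eqref{eq:stokes} to $f(\gamma)$, where $\gamma$ is a graph on $V=U\sqcup I$. Over $\Conf_U(M)$, the fiberwise boundary of $\FM_M(V)$ is the union of the faces $\partial_S$ with $|S\cap U|\leq1$. By Lemma \ref{lem:forms}(c), the boundary integral is the sum of the integrals over these faces.

On $\partial_S$ we first integrate along $Q_S\to M$. Only the edges between distinct vertices of $S$ take part, since all other factors are pulled back from $\FM_M(V/S)$. By Lemma \ref{lem:vanishing} the result is zero unless $S=\{u,v\}$. In that case it is $f(r_{uv}\gamma)$, by the same lemma and \eqref{eq:residue}. Thus \eqref{eq:stokes} is, term by term, the image of \eqref{eq:d}.
\end{proof}

\subsection{The partition function}
For $U=\emptyset$, Proposition \ref{prop:omega} gives a dgca map $Z_M=\omega\colon\sT(\emptyset)\to\R$.

\begin{defi}
We set $\sG(U)=\R\otimes_{\sT(\emptyset)}\sT(U)$, where $\sT(\emptyset)$ acts on $\R$ through $Z_M$. The version of $\sG$ without tadpoles is $\stG_M^{\nt}$, and the version with tadpoles is $\stG_M$.
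\end{defi}

As a graded module, $\sT(U)$ is free over $\sT(\emptyset)$ on the span of the graphs all of whose components meet $U$. We identify $\sG(U)$ with this span. The maps $\omega$, $\int_v$ and $r_{uv}$ are $\sT(\emptyset)$-linear in the graded sense. Hence they descend to $\sG$, and formula \eqref{eq:formalstokes} and Proposition \ref{prop:omega} hold for $\sG$.

\section{Cohomology of the graph complex}\label{sec:cohomology}

\begin{thm}\label{thm:qiso}
For both versions of $\sG$ and every finite set $U$, the map $\omega\colon\sG(U)\to\Omega(\FM_M(U))$ is a quasi-isomorphism.
\end{thm}

We will pass from $U$ to $U^+=U\sqcup\{0\}$. Consider the subspaces $L_0\subset L\subset\sG(U^+)$ given by
\[
L_0=\{a_0\mid a\in H\}\cdot\sG(U)\cong H\otimes\sG(U),
\qquad
L=L_0\oplus\bigoplus_{u\in U}s_{u0}\cdot\sG(U).
\]
The sum is direct, and each summand $s_{u0}\cdot\sG(U)$ is free of rank one, as one sees by looking at the vertex $0$. Since $ds_{u0}=\Delta_{u0}\in L_0$, both $L_0$ and $L$ are dg $\sG(U)$-submodules.

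\subsection{A homotopy on graphs}

\begin{lemma}\label{lem:green}
The map $H^\bullet(L)\to H^\bullet(\sG(U^+))$ is surjective.
\end{lemma}

\begin{proof}
For $\Gamma\in\sG(U^+)$, let $\Gamma_v\in\sG(U^+\sqcup v)$ be obtained by renaming $0$ as $v$ and adding a new isolated vertex $0$. The map $\Gamma\mapsto\Gamma_v$ commutes with $d$. Put
\[
h\Gamma=(-1)^D\int_v s_{0v}\,\Gamma_v .
\]
We compute $dh\Gamma$ by \eqref{eq:formalstokes}, with $U^+$ in place of $U$. The ingredients are
\begin{align*}
d(s_{0v}\Gamma_v)&=\Delta_{0v}\Gamma_v-(-1)^Ds_{0v}(d\Gamma)_v,\\
r_{0v}(s_{0v}\Gamma_v)&=\Gamma,\\
r_{uv}(s_{0v}\Gamma_v)&=(-1)^{D-1}s_{0u}\,r_{u0}\Gamma=-s_{u0}\,r_{u0}\Gamma\qquad(u\in U).
\end{align*}
They give
\begin{equation}\label{eq:green}
\Gamma+dh\Gamma+hd\Gamma=\int_v\Delta_{0v}\Gamma_v+\sum_{u\in U}s_{u0}\,r_{u0}\Gamma .
\end{equation}
In the first term on the right, the vertex $0$ has no edge and at most one decoration, so this term lies in $L_0$. The other terms lie in $L$, because $r_{u0}\Gamma\in\sG(U)$. Thus a cocycle $\Gamma$ is cohomologous to the cocycle $\Gamma+dh\Gamma\in L$.
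\end{proof}

\subsection{The Thom classes}
Put $B=\FM_M(U)$ and $E=\FM_M(U^+)$. Let $q\colon E\to B\times M$ record the configuration of the points of $U$ and the position of the point $0$. For $u\in U$, the form $\Delta_{u0}$ is defined on $B\times M$, and $q^*\Delta_{u0}=d\phi_{u0}$. We therefore have classes
\[
\tau_u=[(\Delta_{u0},\phi_{u0})]\in H^D(q).
\]

\begin{lemma}\label{lem:thom}
The $H^\bullet(B)$-module $H^\bullet(q)$ is free with basis $(\tau_u)_{u\in U}$.
\end{lemma}

\begin{proof}
The inclusions of the interiors of $E$ and $B$ are homotopy equivalences, so
\[
H^\bullet(q)\cong H^\bullet\big(\Conf_U(M)\times M,\ \Conf_{U^+}(M)\big).
\]
The complement of $\Conf_{U^+}(M)$ is the disjoint union of the closed submanifolds $\{x_0=x_u\}$, $u\in U$. Each of them projects diffeomorphically onto $\Conf_U(M)$ and has an oriented normal bundle of rank $D$. By excision and the Thom isomorphism, $H^\bullet(q)$ is free over $H^\bullet(B)$ on $|U|$ generators of degree $D$. Since $B$ is connected, any $|U|$ linearly independent elements of $H^D(q)$ form a basis of this module.

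Suppose that $\sum c_u\tau_u=0$. Then $\sum c_u\phi_{u0}=q^*\beta-d\alpha$ for some forms $\beta$ and $\alpha$. Fix $x\in\Conf_U(M)$ and $w\in U$. Let $\Sigma\subset E$ be the $(D-1)$-sphere of configurations over $x$ in which the point $0$ has collided with $w$. The map $q$ is constant on $\Sigma$, and so are the projections to $\FM_M(\{u,0\})$ for $u\neq w$. Since $D-1>0$, the forms $q^*\beta$ and $\phi_{u0}$, $u\neq w$, vanish on $\Sigma$. Integrating over $\Sigma$ and using \eqref{eq:residue}, we find $c_w=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:qiso}}
For $U=\emptyset$ both sides are $\R$. Assume the theorem for $U$. By Proposition \ref{prop:omega} we have a commutative square of dg $\sG(U)$-modules
\[
\begin{tikzcd}
L_0 \arrow[hook]{r} \arrow{d} & L \arrow{d}{\omega}\\
\Omega(B\times M) \arrow{r}{q^*} & \Omega(E),
\end{tikzcd}
\]
whose left map is $a_0\Gamma\mapsto a_0\,\omega(\Gamma)$. This map is a quasi-isomorphism, by the induction hypothesis and the K\"unneth formula.

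The quotient $L/L_0$ is the free dg $\sG(U)$-module on the closed generators $s_{u0}$. Hence the cohomology of the cone of the top row is free over $H^\bullet(\sG(U))\cong H^\bullet(B)$ on the classes of $(\Delta_{u0},s_{u0})$. These classes are sent to the $\tau_u$. By Lemma \ref{lem:thom}, the map between the cones of the two rows is a quasi-isomorphism. By the five lemma, so is $\omega|_L$.

Now consider
\[
H^\bullet(L)\longrightarrow H^\bullet(\sG(U^+))\xrightarrow{\ \omega\ }H^\bullet(E).
\]
The composite is bijective, and the first map is surjective by Lemma \ref{lem:green}. Hence both maps are bijective. \qed

\begin{rem}
The proof uses no value of $Z_M$ and no hypothesis on $\pi_1(M)$. Tadpoles play no role in it either. In particular, for parallelized $M$ it also shows that the inclusion $\stG_M^{\nt}\subset\stG_M$ is a quasi-isomorphism.
\end{rem}

\subsection{Historical remark}
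The operation $h$ itself is not new. It inverts the contraction of the edge at a univalent external vertex. That contraction is the leading part of the differential in the inductive argument of \cite[Section 8]{LV} and in its later versions, such as \cite[Section 5]{CW} and \cite[Proposition 8.10]{W2}. A variant of $h$ on trees with one external vertex is used for homotopy transfer in \cite[Section 8]{CW}. Its analytic counterpart is the familiar fact that a propagator is the integral kernel of a chain homotopy \cite{AS,CM}. The use of the Thom isomorphism for configuration spaces is classical too, cf.\ \cite{CT}.

What shortens the proof is the exact identity \eqref{eq:green}, which holds in every arity and for the full differential. Combined with Lemma \ref{lem:thom}, it leaves no graph cohomology to compute.

\section{The comodule structure}\label{sec:comodule}

Let $M$ be parallelized and let $\sG=\stG_M$.

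\subsection{The coaction}
Let $\sA_D(S)$ be the algebra of graphs on $S$ without decorations or tadpoles, with zero differential. Let $f_D\colon\sA_D(S)\to\Omega(\FM_D(S))$ send $s_{uv}$ to $\psi_{uv}$. The Kontsevich cooperad $\stG_D(W)$ is spanned by the expressions $\int_I\gamma$ with $\gamma\in\sA_D(W\sqcup I)$, modulo the graphs that have an internal vertex of valence at most $2$ or a component disjoint from $W$.

Kontsevich's map $\omega_D\colon\stG_D(W)\to\Omega(\FM_D(W))$ is given by $\int_I\gamma\mapsto\int_If_D(\gamma)$ if $|W|\geq2$. If $|W|\leq1$, it sends the unit to $1$ and all other graphs to zero. It is well defined and compatible with the cooperad structure \cite{K2}, \cite[Section 9]{LV}.

For $S\subset V$, write $\bar v$ for the image of $v$ in $V/S$. Define an algebra map $\nabla_S\colon\sA(V)\to\sA(V/S)\otimes\sA_D(S)$ by
\[
\nabla_Sa_v=a_{\bar v}\otimes1,\qquad
\nabla_Ss_{uv}=
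\begin{cases}
s_{\bar u\bar v}\otimes1+1\otimes s_{uv}&\text{if $u\neq v$ both lie in $S$,}\\
s_{\bar u\bar v}\otimes1&\text{otherwise.}
\end{cases}
\]
One sees on generators that these maps are coassociative and commute with $d$. The twisting of operadic modules \cite[Appendix I]{W1} then makes $\sT$ a dg Hopf right $\stG_D$-comodule, with coaction
\begin{equation}\label{eq:coaction}
\nabla_W\int_I\gamma=\sum_{I=I_0\sqcup I_1}\pm\Big(\int_{I_0}\otimes\int_{I_1}\Big)\nabla_{W\sqcup I_1}\gamma,\qquad W\subset U.
\end{equation}
The sign is determined by $\int_I=\pm\int_{I_0}\int_{I_1}$.

If $I_1$ meets a component of $\gamma$ without external vertices, then the second factor has such a component too, and the term vanishes. Hence $\nabla_W$ is $\sT(\emptyset)$-linear and descends to $\sG$.

\subsection{Compatibility with the integrals}
Let $m_W\colon\FM_M(U/W)\times\FM_D(W)\to\FM_M(U)$ be the action map. Forms on an operad are a cooperad only up to the K\"unneth map $\alpha\otimes\beta\mapsto\alpha\times\beta$. As in \cite{LV,CW}, the compatibility in Theorem \ref{thm:main} therefore means the following.

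\begin{prop}\label{prop:comodule}
For all $W\subset U$ we have $m_W^*\circ\omega=(\omega\times\omega_D)\circ\nabla_W$.
\end{prop}

\begin{proof}
If $|W|\leq1$, only the term $I_1=\emptyset$ of \eqref{eq:coaction} contributes, and the claim is the naturality of $\omega$. Let $|W|\geq2$.

For graphs without internal vertices, the claim reads
\begin{equation}\label{eq:untwisted}
m_S^*\circ f=(f\times f_D)\circ\nabla_S .
\end{equation}
It suffices to check this on generators. The only case that is not immediate is an edge between distinct vertices of $S$. There it is the identity $\phi|_Q=\psi+\pi^*\eta$ of Definition \ref{def:propagator}.

Now consider $\int_I\gamma$. Let $E'$ be the pullback of $\FM_M(U\sqcup I)\to\FM_M(U)$ along $m_W$. The action maps $m_{W\sqcup I_1}$ define a map of SA bundles over $\FM_M(U/W)\times\FM_D(W)$,
\[
g\colon\coprod_{I=I_0\sqcup I_1}\FM_M(U/W\sqcup I_0)\times\FM_D(W\sqcup I_1)\longrightarrow E' .
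\]
The interior of the base is the open face $\partial_W$ of $\FM_M(U)$. The strata of codimension one lying over it are precisely the open faces $\partial_{W\sqcup I_1}$. All other strata over it have higher codimension and meet each fiber in smaller dimension.

So $g$ is a bijection on these fibers, up to subsets of smaller dimension. It preserves orientations, because each point of $I_1$ is placed in $M$ by a positive frame and a positive rescaling. By Lemma \ref{lem:forms}(c), the form $m_W^*\omega(\int_I\gamma)$ is the sum over $I=I_0\sqcup I_1$ of the fiber integrals of $m_{W\sqcup I_1}^*f(\gamma)$. By \eqref{eq:untwisted} and Fubini's theorem, this is the image of \eqref{eq:coaction} under $\omega\times\omega_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:omega}, both maps are maps of dg Hopf collections. They are quasi-isomorphisms by Theorem \ref{thm:qiso} and Lemma \ref{lem:forms}(b). The compatibility in the parallelized case is Proposition \ref{prop:comodule}.
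\end{proof}

\appendix

\section{Trivial forms}\label{app:forms}

We prove Lemma \ref{lem:forms}. Parts (a) and (b) use partitions of unity, as in \cite[Section 6]{HLTV} and \cite[Appendix C]{CW}.

Two observations are needed. First, a chain can be cut into pieces subordinate to any finite open cover, so cochains are determined locally. Second, let $O\subset X$ be open, $\alpha\in\Omega(O)$, and let $\lambda$ be a function on $X$ with support in $O$. Then $\lambda\alpha$ extends by zero to a trivial form on $X$. Indeed, choose a function $\sigma$ with support in $O$ that equals $1$ on the support of $\lambda$. For $\alpha=\int_Kf_0\,df_1\cdots df_k$, the extension is $\int_K\lambda f_0\,d(\sigma f_1)\cdots d(\sigma f_k)$.

\begin{proof}[Proof of (a)]
Over an open set on which the bundle is trivial, the fiber integral of a trivial form is trivial by definition. Multiply by a partition of unity subordinate to a finite cover by such sets, and extend by zero.
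\end{proof}

\begin{proof}[Proof of (b)]
By the two observations, both $C^\bullet$ and $\Omega$ have short exact Mayer--Vietoris sequences for pairs of open sets. Both are homotopy invariant, by \eqref{eq:stokes} for the fiber $[0,1]$, and they agree on a point.

The open stars of the vertices in a triangulation of $B$ \cite[Theorem 9.2.1]{BCR} form a finite cover whose nonempty intersections are contractible. The usual induction on the size of such a cover \cite[\S5]{BT} shows that $\Omega(B)\to C^\bullet(B)$ is a quasi-isomorphism. Hence so is $\Omega(B)\to\Omega_{PA}(B)$.

To extend a trivial form from a closed subset, extend the functions $f_j$ by the semi-algebraic Tietze theorem \cite[Section 2.6]{BCR}.
\end{proof}

\begin{proof}[Proof of (c)]
Let $p$ and $p'$ be the two projections, and let $c$ be a chain in $B$. If $E'$ has smaller fiber dimension, then $g_*(p^{-1}c)$ is supported on a set of too small a dimension, so it is zero. This gives the second statement.

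Under the first hypothesis we have $g_*(p^{-1}c)=p'^{-1}c$ for every chain $c$ in the interior of $B$. It remains to see that a trivial form $\beta$ that vanishes on the interior is zero.

Use a collar to choose a homotopy $F\colon[0,1]\times B\to B$ with $F_0=\mathrm{id}$ and with $F_t(B)$ in the interior for $t>0$. For any chain $c$ and any $t>0$, Stokes' formula gives
\[
\langle\beta,c\rangle=\pm\langle F^*d\beta,[0,t]\times c\rangle\pm\langle F^*\beta,[0,t]\times\partial c\rangle .
\]
For $t=1$ the two terms on the right are absolutely convergent integrals, because bounded semi-algebraic sets have finite volume \cite[Section 2]{HLTV}. Hence they tend to zero with $t$, and $\langle\beta,c\rangle=0$.
\end{proof}

\section{Local triviality of the forgetful maps}\label{app:bundles}

We prove Lemma \ref{lem:bundle} by the method of nested balls of \cite[Section 5.9]{LV}. Since SA bundles compose, it suffices to forget one point $y$.

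Fix $x^0\in\FM_M(U)$. Its clusters and the singletons of $U$ form a forest under inclusion. Choose disjoint smooth semi-algebraic charts centered at the distinct points of $M$ underlying $x^0$. For a configuration $x$ near $x^0$ and a member $S$ of the forest, let $c_S$ and $\rho_S$ be the barycenter and the diameter of $(x_u)_{u\in S}$ in the chart. If $P$ is the parent of $S$, put
\[
z_S=(c_S-c_P)/\rho_P,\qquad \epsilon_S=\rho_S/\rho_P .
\]
For maximal $S$ use $c_P=0$ and $\rho_P=1$. These are the standard coordinates on the compactification \cite{AS,Si}, and they extend continuously to a neighborhood of $x^0$. At $x^0$ all $\epsilon_S$ vanish, and the children of any $P$ have distinct values $z_S^0$.

Fix a small $\delta>0$. Shrink the neighborhood so that $\epsilon_S<\delta^2$ and so that $|z_S-z_S^0|$ is small compared with $\delta$. Cut each fiber along the spheres $|y-c_S|=\delta\rho_P$ and, for $|S|\geq2$, along the spheres $|y-c_S|=\rho_S/\delta$. There are three kinds of pieces.

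\begin{itemize}
\item For each cluster $P$ there is a ball of radius $1/\delta$ in the coordinate $\xi=(y-c_P)/\rho_P$, from which the $\delta$-balls around the points $z_S$ of its children are removed. Let $\chi_S$ be a Lipschitz function that equals $1$ on the $\delta$-ball around $z_S^0$ and vanishes outside the $2\delta$-ball. The map
\[
\xi\mapsto\xi+\sum_S\chi_S(\xi)(z_S-z_S^0)
\]
is the identity plus a contraction, hence a homeomorphism. It identifies the piece over $x^0$ with the piece over $x$. The same formula, applied in the charts, trivializes the outermost piece, which is $M$ with some balls removed.

\item For each cluster $S$ there is the region between its two spheres. As coordinates we use the direction of $y-c_S$ and the ratios $a=|y-c_S|/\rho_P$ and $b=\rho_S/|y-c_S|$. The region is then
\[
S^{D-1}\times\{(a,b)\in[0,\delta]^2\mid ab=\epsilon_S\},
\]
also when $\epsilon_S=0$. The function $(a-b)/(\delta-\epsilon_S/\delta)$ identifies the second factor with $[-1,1]$.

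\item For each singleton $S$ there is the region inside its sphere. The direction of $y-c_S$ and the ratio $a$ identify it with $S^{D-1}\times[0,\delta]$.
\end{itemize}

These trivializations are semi-algebraic. On each cutting sphere they preserve the direction of $y-c_S$, so they glue. The fiber is $M$ with $|U|$ open balls removed, and it is oriented by $M$. \qed

\begin{thebibliography}{CILW}

\bibitem[AS]{AS} S. Axelrod and I. M. Singer, \emph{Chern--Simons perturbation theory II}, J. Differential Geom. 39 (1994).

\bibitem[BG]{BG} M. Bendersky and S. Gitler, \emph{The cohomology of certain function spaces}, Trans. Amer. Math. Soc. 326 (1991).

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BC]{BC} R. Bott and A. S. Cattaneo, \emph{Integral invariants of 3-manifolds}, J. Differential Geom. 48 (1998).

\bibitem[BT]{BT} R. Bott and L. W. Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.

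\bibitem[CILW]{CILW} R. Campos, N. Idrissi, P. Lambrechts and T. Willwacher, \emph{Configuration spaces of manifolds with boundary}, arXiv:1802.00716.

\bibitem[CIW]{CIW} R. Campos, N. Idrissi and T. Willwacher, \emph{Configuration spaces of surfaces}, arXiv:1911.12281.

\bibitem[CW]{CW} R. Campos and T. Willwacher, \emph{A model for configuration spaces of points}, arXiv:1604.02043.

\bibitem[CM]{CM} A. S. Cattaneo and P. Mnev, \emph{Remarks on Chern--Simons invariants}, Comm. Math. Phys. 293 (2010).

\bibitem[CT]{CT} F. R. Cohen and L. R. Taylor, \emph{Computations of Gelfand--Fuks cohomology, the cohomology of function spaces, and the cohomology of configuration spaces}, in Lecture Notes in Math. 657, Springer, 1978.

\bibitem[FT]{FT} Y. F\'elix and J.-C. Thomas, \emph{Configuration spaces and Massey products}, Int. Math. Res. Not. (2004).

\bibitem[HLTV]{HLTV} R. Hardt, P. Lambrechts, V. Turchin and I. Voli\'c, \emph{Real homotopy theory of semi-algebraic sets}, Algebr. Geom. Topol. 11 (2011), 2477--2545.

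\bibitem[I]{I} N. Idrissi, \emph{The Lambrechts--Stanley model of configuration spaces}, Invent. Math. 216 (2019).

\bibitem[K1]{K1} M. Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003).

\bibitem[K2]{K2} M. Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999).

\bibitem[K3]{K3} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol. II, Birkh\"auser, 1994.

\bibitem[LS]{LS} P. Lambrechts and D. Stanley, \emph{A remarkable DGmodule model for configuration spaces}, Algebr. Geom. Topol. 8 (2008).

\bibitem[LV]{LV} P. Lambrechts and I. Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. 230 (2014).

\bibitem[Si]{Si} D. P. Sinha, \emph{Manifold-theoretic compactifications of configuration spaces}, Selecta Math. 10 (2004).

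\bibitem[W1]{W1} T. Willwacher, \emph{M. Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015).

\bibitem[W2]{W2} T. Willwacher, \emph{Models for configuration spaces of points via obstruction theory I}, arXiv:2302.07369.

\end{thebibliography}

\end{document}
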